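# A shorter proof of strong normalization for the Calculus of Algebraic Constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Blanqui gave syntactic conditions under which the Calculus of Constructions, extended with rewrite rules on objects and on predicates, preserves typing and is strongly normalizing. We show that the statement is false as printed: its ordering on recursive calls accepts a rule that rewrites a typable term to itself. We add a restriction on this ordering, on which the published argument already relies, and prove the corrected theorem in nine lemmas. All higher-order predicate symbols are interpreted at once, with no stratification, and one soundness argument serves both typing and the computability closure.*

## 1. Introduction

The Calculus of Algebraic Constructions (CAC) adds to the Calculus of Constructions (CC) function and predicate symbols defined by rewrite rules, and identifies types modulo these rules. The main theorem of [Bla05] gives conditions for its strong normalization. Our aim is a proof that can be checked in one sitting.

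### 1.1. Problems

The theorem cannot be proved as printed, because it has a counterexample (Proposition 8). The cause is a recursive call on an argument reached by leaving an inductive type through a parameter and then entering it again. We exclude this by a condition (C). We also make explicit two conventions of the original proof, without which the statement fails too. Nothing else is added to the hypotheses.

Two steps of the original proof need care even after this correction. It applies a hypothesis about typable instances of rules to instances that may be untypable. Also, its lemma on invariance under reduction assumes normalizing instances, but is used under binders where arbitrary terms are substituted. We avoid the first problem by using typable terms only, and the second by a short reducibility argument on predicates.

### 1.2. Previous works

The closest works are [Bla05] and the longer proof in [Bla01]. We keep their framework: Tait and Girard's candidates [GLT89], Geuvers' interpretation of kinds [Geu94], Mendler's and Werner's fixpoints for inductive types [Men87, Wer94], and the computability closure. Candidates made of typable terms appear in [CG90, Bla01]. Restricting a type-level function to computable arguments is familiar from realizability models [Alt93].

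The treatment of first-order rules by caps and aliens goes back to [BG91, Dou92, JO97]. Structural orderings on positive types are studied in [Bla16]. Type-level rules are interpreted without stratification in [BGH19], for a calculus with no polymorphism. Our Lemma 16 is the supervaluation fixpoint argument of [Kri75]. Our counterexample adapts Coquand's observation that structural recursion is unsound in the presence of impredicativity [Coq92].

### 1.3. Contributions

The normalization proof of [Bla05] consists of twenty-nine lemmas and theorems. Ours has nine lemmas and uses none of those results. The savings are as follows.

- Higher-order predicate symbols are interpreted by one maximality argument. Their positivity and their precedence in (A3) play no role, and the interpretation is built before anything is proved computable.
- Every argument of a call is measured by an ordinal, so one induction proves all symbols computable. No separate termination theorem for rewriting is needed.
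- One monotonicity lemma covers variables and symbols, and one soundness lemma covers typing and the closure.
- Weak head reduction replaces the analysis of residuals for first-order rules.

The one new ingredient is the notion of coherence (Section 5.5), which replaces the invariance lemma.

## 2. The Calculus of Algebraic Constructions

Terms are given by
$$t::=\star\mid\Box\mid x\mid f\mid [x:t]t\mid (x:t)t\mid tt .$$
Every variable and symbol has a sort, $\star$ or $\Box$. Those of sort $\Box$ are *predicate* variables and symbols. A symbol $f$ has a closed type $\tau_f$ with $\vdash\tau_f:s_f$, where $s_f$ is its sort. Its *arity* $n_f$ is the number of leading products of $\tau_f$. We write $U\Rightarrow V$ for a non-dependent product, and $\rhd$ for the strict subterm relation.

A term is *algebraic* if it is built from variables and applications $f\vec t$. A *rule* $l\to r$ has an algebraic left-hand side $l=f\vec l$ with $|\vec l|\le n_f$, and $FV(r)\subseteq FV(l)$. A symbol is *defined* if it heads a left-hand side, and *constant* otherwise. The relation $\to$ is generated by $\beta$ and the rules. We write $t\sim u$ if $t$ and $u$ have a common reduct, and $t{\downarrow}$ for the normal form of $t$.

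Typing has the rules (ax), (var), (weak), (prod), (abs) and (app) of CC, together with:

- **(symb)** if $\vdash\tau_f:s_f$, then $\vdash f:\tau_f$;
- **(conv)** if $\Gamma\vdash t:T$, $\Gamma\vdash T':s$ and $T\sim T'$, then $\Gamma\vdash t:T'$.

We always assume that $\to$ is confluent. Then $\sim$ is a congruence, and convertible products have convertible components. So the elementary facts on Pure Type Systems [Bar92] hold with their usual proofs: weakening, substitution, inversion, type correctness, and uniqueness of types up to $\sim$.

A *kind* is a term of type $\Box$, and has the form $(\vec x:\vec T)\star$. A *predicate* is a term whose type is a kind. A *type* is a predicate of type $\star$, and an *object* is a term whose type is a type.

## 3. Subject reduction

For a rule $f\vec l\to r$ we write $\tau_f=(\vec x:\vec T)U$ with $|\vec x|=|\vec l|$, and $\gamma=\{\vec x\mapsto\vec l\}$.

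**Definition 1 (Well-typed rule).** A rule is *well-typed* if it comes with an environment $\Gamma$ and a substitution $\rho$ such that:

- **(S3)** $\Gamma\vdash r:U\gamma\rho$;
- **(S4)** if $l\sigma$ is typable in $\Delta$, then $\sigma$ is a well-typed substitution from $\Gamma$ to $\Delta$;
- **(S5)** if $l\sigma$ is typable, then $x\sigma\sim x\rho\sigma$ for all $x$.

**Theorem 2 (Subject reduction).** If all rules are well-typed, then $\to$ preserves typing.

*Proof.* We use the usual induction on derivations, allowing also a step in the environment. Only steps at the root need comment. For $\beta$, use inversion, the injectivity of products and substitution. If $\Delta\vdash l\sigma:T$, inversion gives $T\sim U\gamma\sigma$. By (S3) and (S4), $\Delta\vdash r\sigma:U\gamma\rho\sigma$. By (S5), this type is convertible to $T$. ∎

Hence reduction, like well-typed substitution, preserves the division into objects, predicates and kinds.

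## 4. Conditions of strong normalization

We recall the conditions of [Bla05]. A *precedence* is a quasi-ordering with well-founded strict part, and $\simeq$ denotes its equivalence.

### 4.1. Inductive types and constructors

A *constructor* of a constant predicate symbol $C$ is any symbol $c:(\vec y:\vec U)C\vec v$, defined or not. We are given a precedence on constant predicate symbols, a set $\mathrm{Mon}(C)$ of predicate argument positions for each $C$, and a set $\mathrm{Acc}(c)$ of *accessible* positions for each constructor.

Some occurrences in a term have a sign. The root is positive. The sign passes to the body of a product or abstraction, to the left part of an application, and to $t_i$ in $C\vec t$ when $i\in \mathrm{Mon}(C)$. It is reversed in the domain of a product. Other occurrences have no sign.

**Definition 3 (Admissible inductive structure).** These data are *admissible* if, for all $c:(\vec y:\vec U)C\vec v$ and $j\in \mathrm{Acc}(c)$:

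- every predicate symbol in $U_j$ is a constant $\le C$, and occurs only positively if it is equivalent to $C$;
- every free predicate variable $Y$ of $U_j$ is some $v_{\iota(Y)}$, and occurs only positively if $\iota(Y)\in \mathrm{Mon}(C)$.

Consider the accessible argument types $U_j$ of the constructors of all symbols equivalent to $C$. The symbol $C$ is *primitive* if each of them is $E\vec w$, with $E\simeq C$ or with $E<C$ primitive. It is *strictly positive* if each of them that mentions the class of $C$ is $(\vec z:\vec V)E\vec w$, with $E\simeq C$ and $\vec V$ not mentioning this class.

### 4.2. General Schema

Fix a rule $(l\to r,\Gamma,\rho)$ with head $f$.

**Definition 4 (Accessibility).** Let $c:(\vec y:\vec U)C\vec v$, $j\in \mathrm{Acc}(c)$ and $\theta=\{\vec y\mapsto\vec u\rho\}$. We write $c\vec u:T\rhd_\rho u_j:U$ if $T\rho=C\vec v\theta$, $U\rho=U_j\theta$, and no symbol equivalent to $C$ occurs in $\vec u\rho$. We call $U_j$ the *declared type* of $u_j$.

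We are also given a precedence on all symbols, and a *status* for each symbol: a list of multisets of argument positions, called its components. A component is *strictly positive* if the types declared at its positions are applications of one strictly positive $C$, with the same predicate arguments. Equivalent symbols have the same status and the same strictly positive components.

**Definition 5 (Ordering on arguments).** Sequences of pairs *argument* : *type* are compared lexicographically along the status, and as multisets within each component. A component that is not strictly positive uses $\rhd_\rho^+$. In a strictly positive one, $t:T>x\vec b:U$ if:

1. $t:T\rhd_\rho^+x:V$, where $T\rho=C\vec v$ and $V\rho=x\Gamma=(\vec z:\vec W)C\vec w$;
2. $U\rho=C\vec w\{\vec z\mapsto\vec b\}$;
3. no symbol equivalent to $C$ occurs in $\vec v$ or in $\vec W\{\vec z\mapsto\vec b\}$, and $T\rho$ and $U\rho$ have the same predicate arguments.

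The *computability closure* $\Delta\vdash_c t:T$ is a restriction of typing. The variables of $\Gamma$ are regarded as symbols smaller than $f$, and those of $\Delta$ are taken outside $FV(l)$. In (conv), both types must be typed by a sort. The rule (symb) is replaced by:

- **(symb$^<$)** if $g<f$ and $\vdash_c\tau_g:s_g$, then $\vdash_c g:\tau_g$;
- **(symb$^=$)** if $g\simeq f$, $\tau_g=(\vec y:\vec U)V$, $\vdash_c\tau_g:s_g$, $\Delta\vdash_c y_i\delta:U_i\delta$ for all $i$, and $\vec l:\vec T\gamma$ is greater than $\vec y\delta:\vec U\delta$, then $\Delta\vdash_c g\,\vec y\delta:V\delta$.

**Definition 6 (General Schema).** The rule satisfies the *General Schema* if:

- $\Gamma\vdash l\rho:U\gamma\rho$ and $\mathrm{dom}(\rho)\subseteq FV(l)\setminus \mathrm{dom}(\Gamma)$;
- for every $x\in \mathrm{dom}(\Gamma)$ there is $i$ with $l_i:T_i\gamma\rhd_\rho^*x:x\Gamma$;
- $\vdash_c r:U\gamma\rho$.

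### 4.3. Strong normalization conditions

The rules of a set $\mathcal G$ of defined symbols are:

- *computable* if they satisfy the General Schema for one choice of precedence and statuses;
- *primitive* if each right-hand side is $[\vec z:\vec V]g\vec u$, with $g\in\mathcal G$ or $g$ a primitive constant;
- *positive* if the symbols of $\mathcal G$ occur only positively in right-hand sides;
- *small* if each predicate variable free in $r$ is one of the $l_i$;
- *simple* if they form no critical pair with any rule;
- *safe* if $\gamma\rho$ maps the predicate variables free in $\vec T,U$ injectively to predicate variables of $\Gamma$. We call the images *safe variables*.

**Definition 7 (Conditions).**

- **(A0)** All rules are well-typed.
- **(A1)** $\to$ is confluent.
- **(A2)** The inductive structure is admissible.
- **(A3)** There is a precedence on defined predicate symbols such that those in a right-hand side for $F$ are $\le F$. The rules of each class are (p) primitive, or (q) positive, small and simple, or (r) computable, small and simple.
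- **(A4)** The defined symbols are divided into *first-order* symbols $\mathcal F_1$ and *higher-order* symbols $\mathcal F_\omega$. The rules of $\mathcal F_\omega$ are computable and safe. The rules $\mathcal R_1$ of $\mathcal F_1$ have algebraic right-hand sides, contain no symbol of $\mathcal F_\omega$, and terminate on first-order terms. They duplicate no variable, unless $\mathcal F_\omega$ is empty. Each object symbol of $\mathcal F_1$ is a constructor of a primitive type.

We adopt two conventions that the proof in [Bla05] uses without stating them.

First, Definition 3 asks for symbols $\le C$, whereas [Bla05] forbids symbols $>C$. This is the same for a total precedence. If $C$ and $D$ could be incomparable, then $c:(D\Rightarrow N)\Rightarrow C$ and $d:C\Rightarrow D$ would be admissible, and their projections would give the usual loop of a negative type.

Second, a left-hand side $f\vec l$ of $\mathcal R_1$ has all its $n_f$ arguments. Otherwise, take $lam:(N\Rightarrow N)\Rightarrow N$ with no accessible position, and $app:N\Rightarrow N\Rightarrow N$. The rule $app\,(lam\,x)\to x$ would be first-order, although it encodes the untyped $\lambda$-calculus.

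Even so, the conditions are not sufficient.

**Proposition 8.** Some CAC satisfying (A0)–(A4) has a typable term that rewrites to itself.

*Proof.* Let $P=(Y:\star)Y\Rightarrow B\,Y$, and take
$$B:\star\Rightarrow\star,\qquad M:\star,\qquad box:P,\qquad c:P\Rightarrow M,\qquad f:B\,M\Rightarrow M .$$
Put $M>B$, $\mathrm{Acc}(box)=\{2\}$ and $\mathrm{Acc}(c)=\{1\}$, with all other sets $\mathrm{Acc}$ and $\mathrm{Mon}$ empty. This structure is admissible, and $B$ is strictly positive. The only rule is
$$f\,(box\;M\;(c\,x))\;\to\;f\,(x\;M\;(c\,x)),$$
with $\Gamma=x:P$, $\rho$ the identity, and $f\in\mathcal F_\omega$ above all other symbols.

The rule is well-typed and safe, and (A3) is vacuous. Together with $\beta$ it forms a left-linear system without critical pairs, which is confluent [KOR93]. Moreover,
$$box\;M\;(c\,x):B\,M\;\rhd_\rho\;c\,x:M\;\rhd_\rho\;x:P .$$
Clauses 1–3 of Definition 5 hold with $C=B$ and $\vec b=(M,\,c\,x)$, since $B$ occurs neither in $M$ nor in $\vec W\{\vec z\mapsto\vec b\}=(\star,M)$. So the General Schema is satisfied. Yet $f\,(box\;M\;(c\;box))$ rewrites to itself. ∎

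The lemma of [Bla05] on the correctness of the ordering follows the chain in clause 1 through the stages of a single fixpoint. This presupposes the following condition.

**(C)** In clause 1 of Definition 5, every constructor crossed by the chain is a constructor of a symbol equivalent to $C$.

**Theorem 9.** If a CAC satisfies (A0)–(A4), with the General Schema subject to (C), then $\to$ preserves typing and is strongly normalizing on typable terms.

The proof also allows any component to be declared not strictly positive. So (C) does not prevent ordinary recursion on accessible subterms of nested types.

## 5. Correctness of the conditions

Preservation of typing is Theorem 2. For normalization, we first put derivations in a convenient form.

Under (C), each step of the chain in clause 1 reaches an argument whose type mentions the class of $C$. By Definition 4, this mention does not come from $\vec u\rho$. By strict positivity, the declared type of the argument is therefore $(\vec z:\vec V)E\vec w$ with $E\simeq C$. We keep this consequence and drop clause 3, which only enlarges the closure.

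The conditions on calls are now stable under substitution for the variables of $\Delta$. So substitution, inversion and type correctness hold for $\vdash_c$, as they do for $\vdash$. They also hold, by the same proofs, when the following premises are added:

- in (conv), the type $T$ is typed by a sort;
- in (prod) and (abs), the domain is typed by a sort;
- in a rule introducing a symbol $g\in\mathcal F$, each domain of $\tau_g$ is typed by a sort under the previous ones;
- in a call justified by $t:T>x\vec b:U$, each $b_k$ has type $W_k\{\vec z\mapsto\vec b\}$.

Each added premise follows from the original ones by inversion and type correctness. Hence the derivable judgements are unchanged, and we assume these premises from now on.

### 5.1. First-order symbols

**Lemma 10.** If $f\in\mathcal F_1$, $f\vec t$ is typable, $|\vec t|=n_f$ and $\vec t$ is strongly normalizing, then so is $f\vec t$.

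*Proof.* Call $g\vec u$ a *node* if $g$ occurs with exactly $|\vec u|$ arguments in $\mathcal R_1$. A term consists of a top part made of nodes, and of maximal subterms below it that are not nodes, its *aliens*. Its *cap* is the top part with every alien replaced by one fixed variable $z$. We show that a typable term $t$ with strongly normalizing aliens is strongly normalizing.

A typable $\mathcal R_1$-redex has type $\star$ or $C\vec v$, so it is never applied to an argument. Hence there are two sorts of steps from $t$.

- A *top step* is an $\mathcal R_1$-step at a node of the top part. It rewrites the cap and creates no new alien.
- An *alien step* replaces an alien by subterms of one of its reducts. It decreases the multiset of aliens for $\to\cup\rhd$.

If $\mathcal R_1$ is non-duplicating, top steps do not increase this multiset. So the pair (aliens, cap) decreases lexicographically.

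Otherwise, $\mathcal R_1$ contains all the rules. Define a first-order term $\varphi(t)$ by
$$\varphi(g\vec u)=g\,\varphi(\vec u)\ \text{ for a node},\qquad \varphi(([x:A]v)w\vec w)=\varphi(v\{x\mapsto w\}\vec w),$$
and $\varphi(t)=z$ in all other cases. The recursion terminates because aliens are strongly normalizing. A top step rewrites $\varphi(t)$ by one step, since $\varphi(l\sigma)=l(\varphi\circ\sigma)$ and likewise for $r$.

We claim that $u\to u'$ implies $\varphi(u)\to^*\varphi(u')$ when $u$ is typable and strongly normalizing. We use induction on $u$ along $\to\cup\rhd$.

- If $u$ is a node, the step is at the root, as above, or in an argument, where the induction hypothesis applies.
- If $u=([x:A]v)w\vec w$ and the head redex is contracted, $\varphi$ is unchanged. Otherwise $u'$ has the same form, and the head reduct of $u$ reduces to that of $u'$. The induction hypothesis applies along this reduction.
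- In the remaining cases, $\varphi(u)=z=\varphi(u')$.

So the pair ($\varphi(t)$, aliens) decreases lexicographically. ∎

### 5.2. Reducibility candidates and interpretation schema

Fix an infinite environment $\Omega$ in which every type and every kind is declared for infinitely many variables. It is built in $\omega$ rounds. Let $\Lambda$ be the set of terms typable in $\Omega$, and $\mathcal{SN}$ the set of its strongly normalizing members.

A term of $\Lambda$ is *neutral* if it is $x\vec t$, or $([x:U]v)u\vec t$, or $f\vec t$ with $|\vec t|\ge n_f$ and $f$ not a constructor. If $t$ is neutral and $tu\in\Lambda$, then $tu$ is neutral and is not a redex.

A *candidate* is a subset of $\mathcal{SN}$ that is closed under reduction and contains every neutral term whose one-step reducts all belong to it. Candidates contain the variables of $\Omega$ and form a complete lattice. The least candidate containing a reduction-closed subset of $\mathcal{SN}$ adds only neutral terms to it.

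Define sets of *values* as follows:

- $\mathcal V_T=\{\bullet\}$ if $T$ is a type;
- $\mathcal V_\star$ is the set of candidates;
- $\mathcal V_{(x:U)K}$ is the set of all functions $(\Lambda/{\sim})\times\mathcal V_U\to\mathcal V_K$.

These are complete lattices for the pointwise order, and $\top$ denotes their greatest elements. They are unchanged by conversion and by well-typed substitution in the subscript.

An *element* is a pair $(u,S)$, where $u\in\Lambda$ is an object or predicate of some type $T$, and $S\in\mathcal V_T$. A *valuation* $\nu$ of $\Gamma$ assigns an element to each variable, so that the terms form a well-typed substitution into $\Omega$. We write $t\nu$ for the result of this substitution.

**Definition 11 (Interpretation).** Let $J$ assign to each symbol $f$ a value in $\mathcal V_{\tau_f}$. We define $[\![t]\!]^J_\nu$, omitting $J$ when possible. An object has value $\bullet$ and a sort has value $\mathcal{SN}$. Otherwise:

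- variables take their values from $\nu$, and symbols from $J$;
- $[\![tu]\!]_\nu=[\![t]\!]_\nu(u\nu,[\![u]\!]_\nu)$;
- $[\![(x:U)V]\!]_\nu$ is the set of $t\in\mathcal{SN}$ such that $tu\in[\![V]\!]_{\nu,x:=a}$ for all $a=(u,S)\in|U|_\nu$ with $tu\in\Lambda$;
- $[\![\,[x:U]v\,]\!]_\nu$ maps each $a\in|U|_\nu$ to $[\![v]\!]_{\nu,x:=a}$, and maps to $\top$ the arguments not represented in $|U|_\nu$.

Here $|U|_\nu$ is the set of elements $(u,S)$ such that $u$ has type $U\nu$ and $u\in[\![U]\!]_\nu$. A valuation $\nu$ of $\Gamma$ is *valid* if $\nu(x)\in|x\Gamma|_\nu$ for all $x$.

A predicate variable is *visible* in $t$ if it has a free occurrence outside all object subterms of $t$.

**Lemma 12.**

1. The value of a predicate of kind $K$ lies in $\mathcal V_K$, and that of a kind is a candidate.
2. $[\![t]\!]_\nu$ depends on $\nu$ only through the conversion classes of its terms and the values of the variables visible in $t$.
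3. For well-typed $\sigma$, $[\![t\sigma]\!]_\nu=[\![t]\!]_{\sigma\nu}$, where $\sigma\nu$ maps $x$ to $(x\sigma\nu,[\![x\sigma]\!]_\nu)$.

*Proof.* By induction on $t$. The only case that is not immediate is that a product denotes a candidate. Closure under reduction follows from that of the $[\![V]\!]_{\nu,x:=a}$. Let $t$ be neutral, with all its reducts in the set. We show $tu\in[\![V]\!]_{\nu,x:=(u,S)}$ by induction on $u\in\mathcal{SN}$. The term $tu$ is neutral. Its reducts $t'u$ are covered by assumption, and its reducts $tu'$ by the induction hypothesis and item 2. ∎

A value for a constant $C$ is *monotone* if it is increasing in the value of each argument in $\mathrm{Mon}(C)$.

**Lemma 13 (Monotonicity).** Suppose that $J\le J'$ are monotone on constants, and that $\nu\le\nu'$ have the same terms. If every symbol or variable on which they differ occurs only positively in $t$, then $[\![t]\!]^J_\nu\le[\![t]\!]^{J'}_{\nu'}$. For negative occurrences, the reverse inequality holds.

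*Proof.* By induction on $t$, for both signs at once. A subterm without a sign contains no such symbol or variable, so it keeps its value. A product is increasing in its body and decreasing in its domain. Abstraction and application are pointwise. For $C\vec t$, use the monotonicity of the value of $C$. ∎

### 5.3. Interpretation of constant predicate symbols

We treat the classes in increasing order. Let $Z$ be a family of monotone values for the current class, and let $C$ belong to it. Define $\Phi(Z)_C(\vec a)$ as the set of $t\in\mathcal{SN}$ with the following property:

> if $t\to^*c\vec u$, where $c:(\vec y:\vec U)C\vec v$ is fully applied, then $u_j\in[\![U_j]\!]^Z_\mu$ for all $j\in \mathrm{Acc}(c)$.

Here $\mu$ has terms $\vec u$, and gives each predicate variable $Y$ of $U_j$ the value of $a_{\iota(Y)}$.

This set is a candidate, because no neutral term is headed by a constructor. By admissibility and Lemma 13, $\Phi(Z)$ is monotone and $\Phi$ is increasing. We interpret the class by the least fixpoint of $\Phi$, reached by transfinite iterates $Z^\alpha$.

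For $T=C\vec v$ and $t\in[\![T]\!]_\nu$, the *rank of $t$ in $T$ at $\nu$* is the least $\alpha$ such that $t$ belongs to $Z^\alpha_C$ applied to the elements denoted by $\vec v$. Reduction does not increase ranks. A term that is not neutral has a successor rank, since the zero and limit stages add only neutral terms.

Primitive constants get the value $\top$. Indeed, by induction along $\to\cup\rhd$, every $t\in\mathcal{SN}$ satisfies the displayed property for all of them, since each accessible $U_j$ is headed by a primitive constant.

**Lemma 14 (Accessibility).** Let $(l\to r,\Gamma,\rho)$ satisfy the General Schema, and let $l\sigma\in\Lambda$. Let $\nu$ be a valuation whose terms on $\Gamma$ are given by $\sigma$. Suppose that $t:T\rhd_\rho u:U$, where $t$ is a subterm of $l$, and that $t\sigma\in[\![T\rho]\!]_\nu$.

1. Then $u\sigma\in[\![U\rho]\!]_\nu$.
2. Suppose also that the declared type of $u$ is $(\vec z:\vec V)E\vec w$, with $E$ equivalent to the head of $T\rho$, and write $U\rho=(\vec z:\vec W)E\vec w'$. If $\nu'$ extends $\nu$ validly to $\vec z$, then the rank of $u\sigma\,(\vec z\nu')$ in $E\vec w'$ at $\nu'$ is below that of $t\sigma$ in $T\rho$ at $\nu$.

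*Proof.* We use the notation of Definition 4. The rank of $t\sigma$ is some $\beta+1$, so $u\sigma\in[\![U_j]\!]^{Z^\beta}_\mu$. The valuation $\mu$ gives $Y$ the value $[\![v_{\iota(Y)}\theta]\!]_\nu=[\![Y\theta]\!]_\nu$. Its terms $\vec u\sigma$ are convertible to $\vec y\theta\nu$ by (S5). So we may replace $\mu$ by $\theta\nu$.

The class of $C$ occurs only positively in $U_j$. By Lemma 13, we may raise $Z^\beta$ to the fixpoint at all its occurrences, which gives item 1 by Lemma 12. We may instead raise it everywhere except at the head $E$, by treating that occurrence as a separate symbol. This bounds the rank in item 2 by $\beta$. ∎

### 5.4. Interpretation of defined predicate symbols

Call *flat* the primitive constants and the symbols of the classes of type (p). They get the value $\top$.

The rules of any other defined predicate symbol $F$ are small and simple. Simplicity has two consequences. At most one rule matches an initial segment of a given sequence of arguments. Also, if $\vec l\sigma$ is strongly normalizing, its normal form is $\vec l(\sigma{\downarrow})$.

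In each such rule, give the predicate variables of $\Gamma$ a *position* $\kappa(y)$ where possible. If $F\in\mathcal F_\omega$ and $y=x_i\gamma\rho$ is safe, take $\kappa(y)=i$. Otherwise take any $i$ with $l_i=y$. By smallness, every predicate variable of $r$ has a position.

Let $\tau_F=(\vec x:\vec T)\star$, and let $\eta$ be a valuation of $x_1,\dots,x_k$. We define $\Psi^J_F(\eta)$ by the first clause that applies.

1. If the terms of $\eta$ have normal forms $\vec l\sigma$ for some rule, it is $[\![r]\!]^J_\nu$. Here $\nu$ has terms $\sigma$, and gives $y$ the value of $\eta(x_{\kappa(y)})$, or $\top$ if $y$ has no position.
2. If $k=n_F$, it is $\mathcal{SN}$.
3. Otherwise it is the function sending $a$ to $\Psi^J_F(\eta,a)$ if $a$ passes the following test, and to $\top$ if not. The term of $a$ must have type $T_{k+1}\eta$. If $F\in\mathcal F_\omega$, then $a$ must also be represented in $|T_{k+1}|^J_\eta$.

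Let $\Psi(J)_F$ be the result for $k=0$. An *entry* is a symbol $F$ with a full sequence of arguments. We regard $J$ and $\Psi(J)$ as maps from entries to candidates.

**Lemma 15.** The non-flat first-order predicate symbols have values satisfying $J_F=\Psi(J)_F$.

*Proof.* Their rules mention no higher-order symbol. We treat the first-order part of each class of (A3) in increasing order.

In case (q), $\Psi$ is increasing by Lemma 13, so it has a fixpoint.

In case (r), order the entries by the precedence of the General Schema, and then by the status applied to the sizes of the normal forms of their terms. Since $r$ is algebraic, each strict comparison justifying a call in $r$ is with a strict subterm of some $l_i$. So the value of $\Psi(J)$ at an entry depends only on the values of $J$ at smaller entries. Well-founded recursion gives a fixpoint. ∎

From now on, $J$ ranges over the interpretations that extend the values chosen so far. Only the entries of non-flat higher-order predicate symbols remain free.

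**Lemma 16.** There is a non-empty set $\mathcal I$ of interpretations with the following property. If $\Psi(J)(e)$ is the same candidate for all $J\in\mathcal I$, then $J(e)$ is that candidate for all $J\in\mathcal I$.

*Proof.* Call a partial map $p$ on the free entries *self-supporting* if $J\supseteq p$ implies $\Psi(J)\supseteq p$. The empty map is self-supporting, and so is the union of a chain of such maps. Take a maximal one, and let $\mathcal I=\{J\mid J\supseteq p\}$. If $\Psi(J)(e)=R$ throughout $\mathcal I$, then $p\cup\{e\mapsto R\}$ is a self-supporting map, so it equals $p$. ∎

We fix $I\in\mathcal I$, and use it whenever no interpretation is indicated.

### 5.5. Coherence

Abstractions obey $\beta$, and symbols obey their rules, only on computable arguments. We must therefore prove that the types met in a derivation have the same value as their normal forms. For this we give names to elements.

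Fix a second infinite environment $\Omega^*$, whose variables are called *names*, and a valuation $\nu^*$ of it. We require that, for each type or kind $U$ of $\Omega^*$, each element whose term has type $U\nu^*$ is the image of infinitely many names of type $U$. This environment is also built in $\omega$ rounds, and may be uncountable.

A *named term* is a term $W$ typable in $\Omega^*$. It is interpreted at $\nu^*$, and its *erasure* is $W\nu^*$. A named object or predicate denotes the element $\hat W=(W\nu^*,[\![W]\!])$. Likewise, a well-typed substitution $\sigma$ into $\Omega^*$ gives a valuation $\hat\sigma$. Every valuation is $\hat\sigma$ for some substitution of names. If the erasure of $W$ is strongly normalizing, so is $W$.

The *profile* $\|T\|_\nu$ is $0$ if $T$ is a type or a sort. For other kinds,
$$\|(x:U)K\|_\nu=\big(\|U\|_\nu,\ (\|K\|_{\nu,x:=a})_{a\in|U|_\nu}\big).$$
Items 2 and 3 of Lemma 12 hold for profiles too, by the same induction.

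**Definition 17 (Coherence).** A named term $W$ is *coherent* if, whenever it has a normal form,
$$[\![W]\!]^J=[\![W{\downarrow}]\!]^{J'}\quad\text{for all }J,J'\in\mathcal I,$$
and the same holds for profiles if $W$ is a kind. We define $W\Vdash\mathbf K$ by induction on the profile $\mathbf K$:

- $W\Vdash0$ if $W$ is coherent;
- $W\Vdash(\mathbf D,(\mathbf B_a)_{a\in A})$ if $W$ is coherent, and $WW'\Vdash\mathbf B_{\hat W'}$ whenever $WW'$ is named, $\hat W'\in A$ and $W'\Vdash\mathbf D$.

Objects are always coherent. We shall use two direct consequences of the definitions.

**Transfer.** Suppose that two named predicates are convertible and have the same value for each $J\in\mathcal I$. Then they satisfy $\Vdash$ for the same profiles, because their applications to a common argument are related in the same way. In particular, a coherent predicate may be replaced by its normal form.

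**Unfolding.** Let $F\vec N=l\sigma$ be a named redex, with $F$ a non-flat predicate symbol. Suppose that $\vec N$ is normal and coherent, with strongly normalizing erasure. Then $y\sigma=N_{\kappa(y)}$ for every $y$ that has a position. For safe $y$, this holds because both terms are normal and are convertible by (S5). By simplicity, the normal forms of the erased arguments match the same rule, and no shorter segment matches. Hence $\Psi^J_F(\hat{\vec N})=[\![r\sigma]\!]^J$ for all $J\in\mathcal I$.

**Lemma 18.** Let $h$ be a name, or a predicate symbol that is constant, flat or first-order. If $h\vec W$ is named and $\vec W$ is coherent with strongly normalizing erasure, then $h\vec W\Vdash\mathbf K$ for every $\mathbf K$.

*Proof.* The further arguments allowed by Definition 17 satisfy the same hypotheses as $\vec W$. So it suffices to prove that $h\vec W$ is coherent.

Consider the terms obtained from a flat symbol by abstractions and by applications to arbitrary terms. They all have value $\top$, and they are closed under reduction. This settles the flat case.

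In the other cases, the erasure of $h\vec W$ is strongly normalizing, by Lemma 10 when $h$ is first-order and fully applied. We use induction on this erasure along $\to\cup\rhd$. Let $\vec N=\vec W{\downarrow}$. The terms $h\vec W$ and $h\vec N$ have the same value, which is independent of $J$. If $h\vec N$ is normal, we are done.

Otherwise $h\vec N$ is a first-order redex $l\sigma$. By Lemma 15 and unfolding, it has the same values as $r\sigma$. The term $r$ is algebraic, has no higher-order symbol, and its predicate variables are sent to members of $\vec N$. Applying the induction hypothesis to its subterms, from the inside out, shows that $r\sigma$ is coherent. Hence so is $h\vec W$. ∎

### 5.6. Soundness of the typing rules

Fix an environment $\Gamma$ and a valid valuation $\nu_0$ of it. For ordinary typing, $\Gamma$ will be empty. For the closure, it will be the environment of the rule.

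**Definition 19 (Sound judgement).** A judgement $\Gamma,\Delta\vdash t:T$ is *sound over $\nu_0$* if, for every valid valuation $\nu$ of $\Gamma,\Delta$ extending $\nu_0$:

- **(a)** $t\nu\in[\![T]\!]_\nu$;
- **(b)** $t\sigma\Vdash\|T\|_\nu$ for every named substitution $\sigma$ with $\hat\sigma=\nu$ such that $x\sigma\Vdash\|X\|_\nu$ for each $x:X$ visible in $t$.

By Lemma 18, a substitution of names meets the hypothesis of (b). By (a), the resulting instance has a normal form. Hence:

**(†)** The value at a valid $\nu$ of a sound predicate or kind is the same for all $J\in\mathcal I$. Two convertible sound types or kinds have the same value and the same profile at $\nu$.

**Lemma 20.** Every typing rule, except those introducing symbols, preserves soundness.

*Proof.* The rules (ax), (var) and (weak) are immediate, and (conv) follows from (†).

For (app), the premise on the argument $u$ gives $(u\nu,[\![u]\!]_\nu)\in|U|_\nu$. When $tu$ is a predicate, it also gives $u\sigma\Vdash\|U\|_\nu$. We apply the premise on $t$ and conclude by Lemma 12.

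For (prod) and (abs), let the subject be $(x:U)v$ or $[x:U]v$.

*(a)* We have $U\nu\in\mathcal{SN}$. Binding $x$ to a variable of $\Omega$ shows that $v\nu$ is strongly normalizing. So the subject is too, which settles (prod).

For (abs), let $V$ be the type of $v$ and let $a=(u,S)\in|U|_\nu$. We show that $([x:U']v')u'\in[\![V]\!]_{\nu,x:=a}$ for all reducts $U',v',u'$ of $U\nu,v\nu,u$, by induction on these three terms. The term is neutral. Its head reduct is a reduct of $v\nu\{x\mapsto u\}$, which lies in the candidate by the premise. Its other reducts are covered by induction.

*(b)* We may assume that the subject is not an object. The term $U\sigma$ is coherent. So $U\sigma$ and its normal form define the same set $|U|_\nu$ and the same profile, for all $J\in\mathcal I$. For $a$ in this set, take a fresh name $z:U\sigma$ of $a$. By the premise, $v\sigma\{x\mapsto z\}$ is coherent, and its normal form is $(v\sigma){\downarrow}\{x\mapsto z\}$. By Definition 11, the instance of the subject is coherent. This settles (prod).

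For (abs), let $W:U\sigma$ satisfy $\hat W\in|U|_\nu$ and $W\Vdash\|U\|_\nu$. Then $([x:U\sigma]v\sigma)W$ and $v\sigma\{x\mapsto W\}$ have the same value for each $J\in\mathcal I$. We conclude by the premise and transfer. ∎

### 5.7. Computability of symbols

Let $\tau_g=(\vec x:\vec T)U$ with $|\vec x|=n_g$, and let $\tau_g^k$ be what remains after removing $k$ products. We say that $g$ has *sound domains* if each $T_i$ is sound under the previous ones.

A *call* of $g$ is a valid valuation $\eta$ of $x_1,\dots,x_k$, with $k\le n_g$. It is *good* if:

- **(a)** $g\,(x_1\eta)\dots(x_k\eta)\in[\![\tau^k_g]\!]_\eta$;
- **(b)** $g\vec W\Vdash\|\tau_g^k\|_\eta$ whenever $g\vec W$ is named, $\hat{\vec W}=\eta$, and $W_i\Vdash\|T_i\|_\eta$ for all $i$.

By Lemma 12, an inference introducing $g$ from sound premises is sound as soon as the corresponding calls are good. For (symb) and (symb$^<$), this is the empty call.

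**Lemma 21.** Every call of a symbol with sound domains is good.

*Proof.* An *extension* of a call is obtained by adding valid arguments and reducing arguments. By the definition of products, (a) follows from (a) for the extensions of length $n_g$. Strong normalization of a partial application is obtained by adding variables.

If $g\in\mathcal F_1$, then $[\![U]\!]_\eta=\mathcal{SN}$. So (a) is Lemma 10, and (b) is trivial for objects and is Lemma 18 for predicates.

For the other symbols, we assign an ordinal to each position $p$ of the status. In a strictly positive component, it is the rank of $x_p\eta$ in $T_p$ at $\eta$. In any other component, it is the height of $x_p\eta$ for $\to\cup\rhd$. A missing argument counts as $\infty$, above all ordinals. We compare calls by the precedence of $\mathcal F_\omega$'s General Schema, and then by these ordinals along the status. This ordering is well-founded, and extensions do not increase it. We prove by induction that a call $\eta$ of $g$ is good.

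**Step 1: right-hand sides.** An *instance* is an initial segment $\eta'$ of an extension of $\eta$ whose terms are $\vec l\sigma$, for a rule $(g\vec l\to r,\Gamma,\rho)$. Let $m=|\vec l|$. Let $\nu$ be any valuation of $\Gamma$ that has terms $\sigma$ and gives each safe variable $x_i\gamma\rho$ the value of $\eta'(x_i)$. Such valuations exist by (S4) and safeness. We claim that $\nu$ is valid, and that the whole closure is sound over $\nu$.

By (S5) and Lemma 12, each $T_i\gamma\rho$ has at $\nu$ the value and profile that $T_i$ has at $\eta'$. The same holds for $\tau_g^m$. So $l_i\sigma\in[\![T_i\gamma\rho]\!]_\nu$. Every variable of $\Gamma$ is accessible, hence $\nu$ is valid by Lemma 14.

Soundness is proved by induction on the derivation, using Lemma 20. The variables of $\Gamma$ are handled as in (var). First-order symbols have been treated, and smaller symbols are covered by the main induction hypothesis.

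There remains a use of (symb$^=$), at a valid $\nu'$ extending $\nu$. Its premises show that $\delta\nu'$ is a call, and we compare this call with $\eta'$. In a strictly positive component, their ordinals are the ranks of $l_p\sigma$ in $T_p\gamma\rho$ and of $y_q\delta\nu'$ in $U_q\delta$, both at $\nu'$. Thus, in any component, equal pairs get equal ordinals. A comparison by $\rhd_\rho^+$ lowers the height. A comparison with $x\vec b$ lowers the rank, by Lemma 14(2) applied along the chain, since the added premises make $\vec b$ valid.

So $\delta\nu'$ is below $\eta'$. As $\eta'$ contains all the positions of the status, it is not above $\eta$. Hence $\delta\nu'$ is good, and the claim is proved. In particular, $r\sigma\in[\![\tau_g^m]\!]_{\eta'}$.

**Step 2: property (a).** Let $\vec t$ be the terms of a full extension. We show that $g\vec t$ lies in the value of $U$, by induction on reduction in $\vec t$.

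All its one-step reducts lie in this value. For a step in an argument, this is the induction hypothesis. For a reduct $r\sigma\,t_{m+1}\dots t_{n_g}$, it follows from Step 1 and the definition of products.

If $g$ is not a constructor, then $g\vec t$ is neutral and we are done. If $g$ is a constructor, it remains to check the defining property of $\Phi$ for $g\vec t$ itself. This holds because $\vec t$ is valid and $v_{\iota(Y)}=Y$.

**Step 3: property (b).** It is trivial for objects, and follows from Lemma 18 for constant and flat symbols. Let $g$ be any other predicate symbol.

Consider an entry that begins with an extension of $\eta$ or with an instance. In computing $\Psi(J)$ at this entry, the tests concern the $T_i$ at valid valuations. The result is $\top$, or $\mathcal{SN}$, or is obtained from $[\![r]\!]^J_\nu$ for a valuation $\nu$ as in Step 1. By (†), none of this depends on $J\in\mathcal I$. By Lemma 16, $J$ and $\Psi(J)$ therefore agree at this entry, with a value independent of $J$.

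We now prove (b) for all extensions of $\eta$, by decreasing induction on their length. By transfer, we may replace $\vec W$ by its normal form $\vec N$.

If $g\vec N$ is normal, it is coherent by the previous paragraph. Its applications are covered by the decreasing induction.

Otherwise $gN_1\dots N_m=l\sigma$ for some rule. By unfolding, this term has the same values as $r\sigma$, and $\hat\sigma$ is a valuation as in Step 1. It suffices to show that $r\sigma\Vdash\|\tau_g^m\|$, for we can then use transfer and apply the result to the remaining $N_i$. This follows from the soundness of $r$, provided that
$$y\sigma\Vdash\|y\Gamma\|_{\hat\sigma}$$
for each $y$ visible in $r$.

We prove this for every predicate variable $y$ that has a position and whose kind $y\Gamma$ is typed in the closure. This includes the variables visible in $r$. We use induction on the place of $y$ in $\Gamma$.

We know that $y\sigma=N_{\kappa(y)}\Vdash\|T_{\kappa(y)}\|_{\hat{\vec N}}$. The named kinds $T_{\kappa(y)}\{\vec x\mapsto\vec N\}$ and $y\Gamma\sigma$ are both types of $y\sigma$, so they are convertible. They have normal forms by soundness. If both are coherent, they have the same profile and we are done.

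The first is coherent because $g$ has sound domains. For the second, note that the variables visible in $T_i\gamma\rho$ are safe. An accessibility step creates no visible variable, because every predicate variable of $U_j$ is one of the $v_\iota$. So the variables visible in $y\Gamma$ are safe, and hence have positions. They precede $y$ in $\Gamma$, and their kinds are typed in the closure since they occur in $y\Gamma$. The induction hypothesis and the soundness of $y\Gamma$ show that $y\Gamma\sigma$ is coherent. ∎

**Proof of Theorem 9.** By Lemmas 20 and 21 and induction on derivations, every judgement $\Delta\vdash t:T$ is sound over the empty valuation. Send the variables of $\Delta$ to variables of $\Omega$ of the corresponding types, with value $\top$. This valuation $\nu$ is valid, since candidates contain the variables. Hence $t\nu\in[\![T]\!]_\nu\subseteq\mathcal{SN}$, and $t$ is strongly normalizing. ∎

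## 6. Future directions of research

**Nested types.** The loop of Proposition 8 instantiates a polymorphic argument with the type that contains it. Condition (C) might be relaxed when $\vec b$ consists of objects. This would need a rank that spans several classes of inductive types, and we have not proved it.

**Simplicity.** Simplicity serves only to define the first clause of $\Psi$ and to justify unfolding. It would be useful to know which overlaps between predicate-level rules this clause can tolerate.
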